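\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathcal T}
\newcommand{\Hs}{\mathcal H^*}
\newcommand{\one}{\mathbf 1}
\newcommand{\cont}{\mathfrak c}
\newcommand{\sem}[1]{[\![#1]\!]}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Metrisable models of the untyped $\lambda$-calculus]
{Metrisable models of the untyped $\lambda$-calculus: Random terms and the equation $X\cong C(X,X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

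\begin{abstract}
We construct models of the untyped $\lambda$-calculus in separable metrisable spaces. By a model we mean a space $X$, with continuous application, that has as a retract the space $C(X,X)$ of \emph{all} its continuous self-maps in the compact-open topology. Hofmann and Mislove proved that compact Hausdorff models are degenerate, which left open whether the category of Hausdorff $k$-spaces contains a non-degenerate model. We show that it does, and that it realises every equational theory: each consistent $\lambda$-theory is the theory of a separable metrisable model $X$, and $X$ is homeomorphic to $C(X,X)$ when the theory is extensional. As in de Jong's predicative treatment of Scott's $D_\infty$, we iterate a function space construction along a directed set without leaving one fixed universe. Here the universe is a space of random $\lambda$-terms. For the theory of $D_\infty$ we also obtain a metric space that is isometric to its space of continuous self-maps, on which pointwise and uniform convergence coincide.
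\end{abstract}

\maketitle

\section{Introduction}

A model of the untyped $\lambda$-calculus~\cite{Bar84} has to contain its own function space. Scott~\cite{Sco72} met this demand with $D_\infty$, a lattice isomorphic to the lattice of its continuous self-maps, and ordered structures have been the main source of models ever since. As topological spaces, these models are $T_0$ but not $T_1$.

Hofmann and Mislove~\cite{HM95} asked which other cartesian closed categories contain a model, and examined the category of Hausdorff $k$-spaces. They proved that every compact Hausdorff model is a single point; see also the survey~\cite{Mis98}. To our knowledge, it has remained open whether any Hausdorff $k$-space with more than one point has its function space as a retract.

This paper answers that question positively. For every consistent $\lambda$-theory $\T$ we construct a separable metrisable space $X$ that has $C(X,X)$ as a retract and whose theory is exactly $\T$. If $\T$ is extensional, then the retraction is a homeomorphism $X\cong C(X,X)$ (Theorem~\ref{main}).

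\subsection{Metrisability}
We place no restriction on the continuous maps, and we use the ordinary product and compact-open topologies. Our spaces are therefore models both among Hausdorff $k$-spaces and among all topological spaces.

Such a space cannot be a familiar one, since it must be connected and yet contain no arc (Proposition~\ref{no-arcs}). Our spaces have very few continuous self-maps: only those that the continuity of application forces them to have.

\subsection{Completeness}
A class of models is \emph{complete} if every consistent $\lambda$-theory is the theory of one of its members. Scott's semantics is incomplete~\cite{HR92}, and so is every semantics based on partial orders with a least element~\cite{Sal03,CS13}. Every $\lambda$-theory does have a model in a cartesian closed category built from that theory~\cite{Sco80}. Our result shows that one standard category of spaces serves for all theories, including $\lambda\beta$, $\lambda\beta\eta$ and the least sensible theory $\mathcal H$. The individual spaces are built from term models, so we do not obtain syntax-free descriptions of these theories.

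\subsection{Related work}
Three properties hold together in our models: (i)~the topology is metrisable, (ii)~all continuous self-maps are representable, with a continuous choice of representative, and (iii)~the theory is prescribed in advance.

Salibra~\cite{Sal03} proved completeness for metrisable topological models. A topological model in his sense is a $\lambda$-model with continuous application, and its continuous self-maps need not be representable. Property~(ii) is what the question of Hofmann and Mislove adds to this. Barendregt and van Mill~\cite{BvM86} considered combinatory algebras whose continuous and representable functions coincide, and asked whether a countable one exists. Our models are algebras of this kind, but they are uncountable. Di Gianantonio, Honsell and Plotkin~\cite{DHP95} realised $\lambda\beta\eta$ in an ordered model that represents all $\omega_1$-continuous maps, also starting from the term model. The metric domain theory of America and Rutten~\cite{AR89} solves equations for contracting functors and uses non-expansive maps, so it does not apply to $X\cong C(X,X)$.

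Several of our tools have a long history. Connecting an algebra by means of functions on the unit interval is due to Hartman and Mycielski~\cite{HaM58}, and random variables in a $\lambda$-model appear in~\cite{Sco14}. Large independent sets in topological algebras were studied by Mycielski~\cite{Myc64}. Eliminating unwanted continuous maps by transfinite recursion is a classical technique, see Sierpi\'nski~\cite{Sie32}. The closest precedent for Section~\ref{sec:maps} is van Mill's topological group whose only homeomorphisms are translations~\cite{vM83}. We follow the idea of combining such a recursion with Sierpi\'nski's theorem on partitions of continua.

\subsection{Relation to the predicative construction of $D_\infty$}
Our construction has parallels with that of de Jong~\cite{dJ24}. He shows that the iterated exponentials leading to $D_\infty$ all fit in one type universe, provided that carriers may be large while the indexing data stay small. He also passes from sequential to directed diagrams, defining maps by choosing an upper bound and proving the result independent of the choice.

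Our setting is topological. Our universe is one separable metrisable algebra. Inside it lies a directed family of countable stages, in which each step forms the representable self-maps of the previous stage. The model is their uncountable union. Without an order we cannot use the coincidence of limits and colimits to see that the union captures all continuous maps. We achieve this through the choice of the index set instead. Unlike~\cite{dJ24}, our development is classical, uses the axiom of choice, and has not been formalised.

\subsection{Organisation}
\begin{description}
\item[\normalfont Section~\ref{sec:foundations}] Conventions, and the results from topology that we quote.
\item[\normalfont Section~\ref{sec:reflexive}] Reflexive spaces, and a constraint on metrisable ones.
\item[\normalfont Section~\ref{sec:random}] The universe of random terms.
\item[\normalfont Section~\ref{sec:indeterminates}] A dense plane of indeterminates in this universe.
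\item[\normalfont Section~\ref{sec:stages}] The directed family of stages.
\item[\normalfont Section~\ref{sec:maps}] A union of stages on which all continuous maps are representable.
\item[\normalfont Section~\ref{sec:models}] The models, with a sharper result for the theory of $D_\infty$.
\end{description}

\section{Foundations}\label{sec:foundations}

We work in ZFC and write $\cont$ for the cardinality of the continuum.

\subsection{Terms and theories}
Terms are built from variables $v_0,v_1,\dots$. A \emph{$\lambda$-theory} is a congruence on terms, with respect to application and abstraction, that contains $\alpha\beta$-conversion. It is automatically closed under substitution. It is \emph{consistent} if it does not identify all terms. We put $\mathbf I=\lambda x.x$, $\mathbf K=\lambda xy.x$ and $\one=\lambda xy.xy$. In every $\lambda$-theory we have $\one M=\lambda y.My$ for $y$ not free in $M$, and hence
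\[
  \one MN=MN,\qquad \one(\lambda y.M)=\lambda y.M,\qquad \one(\one M)=\one M .
\]
The theory is \emph{extensional} if it has $\one M=M$ for all $M$.

\subsection{Function spaces}
Unless we say otherwise, the set $C(X,Y)$ of continuous maps carries the compact-open topology. We use two standard facts~\cite[Chapter~7]{Kel55}. First, if $g:Z\times X\to Y$ is continuous, then so is its transpose $Z\to C(X,Y)$. Second, if $Y$ is a uniform space, then the compact-open topology is the topology of uniform convergence on compact sets. In the category of Hausdorff $k$-spaces, products and exponentials are the $k$-ifications of topological products and of the spaces $C(X,Y)$.

\subsection{Borel sets and connectedness}
A \emph{Polish} space is a separable, completely metrisable space. It has at most $\cont$ Borel subsets.

\begin{theorem}[Kuratowski; {\cite[Theorem~3.8]{Kec95}}]\label{kuratowski}
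Let $R$ be a subset of a metrisable space $P$ and let $Y$ be completely metrisable. Every continuous map $R\to Y$ extends continuously to a $G_\delta$ subset of $P$ containing $R$.
\end{theorem}

\begin{theorem}[Suslin; {\cite[Theorem~29.1]{Kec95}}]\label{suslin}
If $Y$ and $P$ are Polish and $Q\subseteq Y\times P$ is Borel, then the projection of $Q$ to $P$ is countable or contains a copy of the Cantor set. In particular, this holds for every Borel subset of $P$.
\end{theorem}

\begin{theorem}[Sierpi\'nski; {\cite[Theorem~6.1.27]{Eng89}}]\label{sierpinski}
If $[0,1]$ is the union of countably many pairwise disjoint closed sets, then only one of them is non-empty.
\end{theorem}

\begin{corollary}\label{plane}
Let $H\subseteq\mathbb R^2$ have countable complement. If $H$ is the union of countably many pairwise disjoint sets that are closed in $H$, then one of them is $H$.
\end{corollary}
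\begin{proof}
Two distinct points of $H$ are joined by uncountably many circular arcs that meet only at their endpoints. One of these arcs lies in $H$. By Theorem~\ref{sierpinski}, it lies in a single member of the partition.
\end{proof}

\section{Reflexive spaces}\label{sec:reflexive}

The category of all spaces is not cartesian closed, so we begin by spelling out what we ask of a model.

\begin{definition}[Reflexive space, $\Phi$, $\Psi$]
A \emph{reflexive space} is a space $X$ with a continuous \emph{application} $X\times X\to X$, written $(a,x)\mapsto ax$, and a continuous map $\Psi:C(X,X)\to X$ such that $\Psi(f)x=f(x)$ for all $f$ and $x$. We write $\Phi:X\to C(X,X)$ for the transpose of application.
\end{definition}

Thus $\Phi$ is continuous and $\Phi\circ\Psi=\id$, which makes $C(X,X)$ a retract of $X$.

\begin{lemma}\label{exponential}
If $X$ is reflexive, then $C(X,X)$ is the exponential $X^X$ in the category of topological spaces. If $X$ is also metrisable, then the same holds in the category of Hausdorff $k$-spaces.
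\end{lemma}
\begin{proof}
Transposes of continuous maps are continuous, and evaluation is continuous because it equals $(f,x)\mapsto\Psi(f)x$. This proves the first claim. If $X$ is metrisable, then so is its retract $C(X,X)$, which is therefore its own $k$-ification.
\end{proof}

\begin{definition}[Interpretation, theory]
Let $X$ be reflexive. For an environment $\rho$, that is, a map from variables to $X$, we set
\[
  \sem{y}_\rho=\rho(y),\qquad
  \sem{MN}_\rho=\sem{M}_\rho\sem{N}_\rho,\qquad
  \sem{\lambda y.M}_\rho=\Psi\bigl(x\mapsto\sem{M}_{\rho[y:=x]}\bigr).
\]
This is well defined, as $\sem M_\rho$ is continuous in $\rho$ by induction on $M$. The \emph{theory} of $X$ identifies $M$ and $N$ when $\sem M_\rho=\sem N_\rho$ for all $\rho$.
\end{definition}

One might first look for a metrisable example among spaces of trees, or among convex sets. The usual fixed point argument~\cite{Law69} excludes both.

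\begin{proposition}\label{no-arcs}
A metrisable reflexive space $X$ is connected and contains no arc.
\end{proposition}
\begin{proof}
Let $g:Z\times X\to X$ be continuous and put $e_z=\Psi(x\mapsto g(z,xx))$. Then $e_ze_z$ is a fixed point of $g(z,-)$ and depends continuously on $z$. In particular, every continuous self-map of $X$ has a fixed point, so $X$ is connected.

Suppose that $s:[0,1]\to X$ is an embedding. Tietze's theorem gives a continuous $r:X\to[0,1]$ with $r\circ s=\id$. For $z\in[-1,1]$ let
\[
  g(z,x)=s\bigl(\max(0,\min(1,r(x)+z))\bigr).
\]
The only fixed point of $g(z,-)$ is $s(0)$ when $z<0$, and it is $s(1)$ when $z>0$. This contradicts the continuity of $z\mapsto e_ze_z$ at $0$.
\end{proof}

We will therefore start from an algebra with many paths, and later pass to a subalgebra that contains no arc but is still connected.

\section{Random terms}\label{sec:random}

From now on we fix a consistent $\lambda$-theory $\T$. We write $A$ for the countable set of all terms, open or closed, modulo $\T$, and we denote a class by any of its members.

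Agreement on a limited supply of arguments need not determine a term. For example, Plotkin~\cite{Plo74} found closed terms that agree on all closed arguments without being $\beta\eta$-convertible. A fresh variable does suffice, and the following notion bounds the search for one.

\begin{definition}[Weight]
The \emph{weight} $w(p)$ of $p\in A$ is one more than the least number of free variables of a term representing $p$.
\end{definition}

Clearly $w(pq)\le w(p)+w(q)$, and variables have weight at most $2$.

\begin{lemma}\label{fresh}
Let $p,q\in A$ be distinct with $\one p=p$ and $\one q=q$. There is $j<w(p)+w(q)$ such that
\[
  pv_j\ne qv_j,\qquad w(p)\le w(pv_j),\qquad w(q)\le w(qv_j).
\]
\end{lemma}
\begin{proof}
Take representatives $M$ and $N$ of $p$ and $q$ with as few free variables as possible. Some $v_j$ with $j<w(p)+w(q)$ is free in neither. If $M'$ is any representative of $pv_j$, then $\T$ proves $\lambda v_j.M'=\lambda v_j.Mv_j=\one M=M$. Hence $w(p)\le w(pv_j)$, and likewise for $q$. If $M'$ also represented $qv_j$, then $\lambda v_j.M'$ would represent both $p$ and $q$.
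\end{proof}

Let $\mu$ be Lebesgue measure on $[0,1)$, and give $A$ the discrete topology.

\begin{definition}[Random term, $U$]
A \emph{random term} is a Borel map $a:[0,1)\to A$ such that $\int w(a)^k\,d\mu<\infty$ for every $k\in\mathbb N$. The \emph{universe} $U$ is the set of random terms modulo equality almost everywhere. Application is defined by $(ab)(\omega)=a(\omega)b(\omega)$, and we identify the elements of $A$ with the constant maps.
\end{definition}

The universe is closed under application because
\begin{equation}\label{moments}
  w(ab)^k\le 2^k\bigl(w(a)^k+w(b)^k\bigr).
\end{equation}
Identities that hold in $A$, such as $\one ax=ax$ and $\mathbf Kax=a$, hold pointwise and hence in~$U$.

\begin{definition}[$d_k$, topology of $U$]
For $k\in\mathbb N$ and $p,q\in A$, let $\delta_k(p,q)$ be $0$ if $p=q$ and $\max(w(p),w(q))^k$ otherwise. For $a,b\in U$ put
\[
  d_k(a,b)=\int\delta_k\bigl(a(\omega),b(\omega)\bigr)\,d\mu(\omega).
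\]
We give $U$ the topology generated by all the $d_k$.
\end{definition}

Each $\delta_k$ is an ultrametric on $A$. Hence $d_0\le d_1\le\cdots$ are metrics on $U$, and $U$ is metrisable. Note that $d_0(a,b)$ is the measure of the set where $a$ and $b$ differ, so that
\begin{equation}\label{lipschitz}
  d_0(ab,a'b')\le d_0(a,a')+d_0(b,b').
\end{equation}

\begin{lemma}\label{convergence}
A sequence $(a_n)$ converges to $a$ in $U$ if and only if $d_0(a_n,a)\to0$ and $\sup_n\int w(a_n)^k\,d\mu<\infty$ for every $k$.
\end{lemma}
\begin{proof}
Necessity follows from $w(a_n)^k\le w(a)^k+\delta_k(a_n,a)$. Sufficiency follows from the Cauchy--Schwarz inequality, which gives
\[
  d_k(a_n,a)^2\le d_0(a_n,a)\int\bigl(w(a_n)^{2k}+w(a)^{2k}\bigr)\,d\mu. \qedhere
\]
\end{proof}

\begin{proposition}\label{application}
Application $U\times U\to U$ is continuous.
\end{proposition}
\begin{proof}
Combine Lemma~\ref{convergence} with \eqref{moments} and \eqref{lipschitz}.
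\end{proof}

\begin{definition}[Step term, $B$]
A \emph{step term} is a random term that, for some $n\ge1$, is constant on each interval $[i/n,(i+1)/n)$ with $0\le i<n$. We write $B$ for the set of step terms.
\end{definition}

\begin{lemma}\label{steps}
The set $B$ is countable, contains $A$, is closed under application, and is dense in $U$.
\end{lemma}
\begin{proof}
Only density needs an argument. As the metrics increase, it suffices to approximate $a\in U$ in a single $d_k$. Replace the values of $a$ outside a large finite set $F\subseteq A$ with $\mathbf I\in F$ by $\mathbf I$. By dominated convergence this changes $a$ arbitrarily little in $d_k$. A Borel map into $F$ can be approximated in $d_0$ by step terms with values in $F$, and on maps into $F$ the metric $d_k$ is bounded by a constant multiple of $d_0$.
\end{proof}

For abstraction to be continuous, we must control a random term by its behaviour on a compact set of arguments. One compact set will serve for all random terms.

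\begin{definition}[Test set, $L$]
For $n\ge2$ and $0\le i,j<n$, let $e_{n,i,j}$ be the step term with value $v_j$ on $[i/n,(i+1)/n)$ and value $v_0$ elsewhere. The \emph{test set} $L\subseteq B$ consists of all the $e_{n,i,j}$.
\end{definition}

\begin{proposition}\label{test}
The test set is compact, and for all $a,b\in U$ and $k\in\mathbb N$ we have
\[
  d_k(\one a,\one b)\le16\,\sup_{x\in L}d_{k+4}(ax,bx).
\]
\end{proposition}
\begin{proof}
We have $v_0=e_{2,0,0}\in L$ and $d_k(e_{n,i,j},v_0)\le2^k/n$. So every neighbourhood of $v_0$ contains all but finitely many points of $L$, and $L$ is compact.

Consider $\omega$ such that $p=\one\,a(\omega)$ and $q=\one\,b(\omega)$ differ. Put $m=\max(w(p),w(q))$ and $n=w(p)+w(q)$, so that $2\le n\le 2m$. For the index $j<n$ of Lemma~\ref{fresh} we get
\[
  \delta_k(p,q)=m^k\le16\,n^{-4}m^{k+4}\le16\,n^{-4}\,\delta_{k+4}(pv_j,qv_j).
\]
If $i$ is such that $\omega\in[i/n,(i+1)/n)$, then $pv_j=(ae_{n,i,j})(\omega)$ and $qv_j=(be_{n,i,j})(\omega)$. Consequently, at every point of $[0,1)$,
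\[
  \delta_k(\one a,\one b)\le16\sum_{n\ge2}n^{-4}\sum_{i,j<n}\delta_{k+4}(ae_{n,i,j},be_{n,i,j}).
\]
The inner sum has $n^2$ terms and $\sum_{n\ge2}n^{-2}<1$, so integrating gives the claim.
\end{proof}

\section{Indeterminates}\label{sec:indeterminates}

Adjoining an indeterminate to an algebra of terms amounts to forming its representable self-maps. To repeat this step without leaving $U$, we need many indeterminates inside $U$. We will index them continuously by the plane $P=\mathbb R^2$, because the plane stays connected when countably many points are removed. For $t=(t',t'')\in P$ we write $|t|=\max(|t'|,|t''|)$.

For this section, fix
\begin{itemize}
\item a list $b_0,b_1,\dots$ of the step terms in which each occurs infinitely often,
\item pairwise distinct variables $y_{m,i,j}$ for $m\ge1$ and $i,j\in\mathbb Z$, and
\item pairwise disjoint Borel sets $E_1,E_2,\ldots\subseteq(0,1)$ of positive measure, such that every non-empty open subinterval of $(0,1)$ contains infinitely many of them.
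\end{itemize}
To obtain the $E_m$, list the non-empty rational open subintervals as $J_1,J_2,\dots$, each infinitely often. Recursively choose a compact nowhere dense set $E_m$ of positive measure inside the non-empty open set $J_m\setminus(E_1\cup\dots\cup E_{m-1})$.

\begin{definition}[$\gamma$]
For $t\in P$ and $\omega\in[0,1)$, put $r=\lfloor|t|+\omega\rfloor$ and
\[
  \gamma(t)(\omega)=
  \begin{cases}
    y_{m,\lfloor mt'+\omega\rfloor,\lfloor mt''+\omega\rfloor}&\text{if $\omega\in E_m$ and $m\ge r$,}\\
    b_r(\omega)&\text{if there is no such $m$.}
  \end{cases}
\]
\end{definition}

The first clause records the cell containing $t$ in a shifted grid of mesh $1/m$. The second runs through the step terms as $t$ moves outwards.

\begin{lemma}\label{gamma}
This defines a continuous map $\gamma:P\to U$ with dense image.
\end{lemma}
\begin{proof}
Each $\gamma(t)$ is a Borel map. For $t$ in a bounded set only finitely many $b_r$ are involved, so the weights $w(\gamma(t)(\omega))$ have a common bound. In particular, $\gamma(t)\in U$.

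Fix $t$. For all but countably many $\omega$, none of the numbers $|t|+\omega$, $mt'+\omega$ and $mt''+\omega$, for $m\ge1$, is an integer. For such an $\omega$, which lies in at most one $E_m$, the map $s\mapsto\gamma(s)(\omega)$ is constant near $t$. So if $t_n\to t$, then $d_0(\gamma(t_n),\gamma(t))\to0$ by dominated convergence, and $\gamma(t_n)\to\gamma(t)$ by Lemma~\ref{convergence}.

Finally, let $b\in B$ and let $n$ tend to infinity through the indices with $b_n=b$. Then $\gamma(n,0)$ agrees with $b$ outside $\bigcup_{m\ge n}E_m$, and the measure of this union tends to $0$. The values of $\gamma(n,0)$ are variables or values of $b$, so their weights have a common bound. By Lemma~\ref{convergence} we get $\gamma(n,0)\to b$, and density follows from Lemma~\ref{steps}.
\end{proof}

\begin{proposition}[Independence]\label{independence}
Let $t_1,\dots,t_n\in P$ be distinct and let $a,b\in B$. If
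\[
  a\,\gamma(t_1)\cdots\gamma(t_n)=b\,\gamma(t_1)\cdots\gamma(t_n),
\]
then $ax_1\cdots x_n=bx_1\cdots x_n$ for all $x_1,\dots,x_n\in U$.
\end{proposition}
\begin{proof}
Let $J$ be a non-empty open interval on which $a$ and $b$ are constant, with values represented by $M$ and $N$. Choose $m$ with $E_m\subseteq J$ so large that
\begin{enumerate}[(i)]
\item $m\ge|t_i|+1$ for all $i$,
\item $m\,|t_i-t_l|\ge1$ whenever $i\ne l$, and
\item no variable of the form $y_{m,i,j}$ is free in $M$ or $N$.
\end{enumerate}
As $E_m$ has positive measure, the assumed equation holds at some $\omega\in E_m$. By~(i), each $\gamma(t_i)(\omega)$ is a variable $z_i$ given by the first clause of the definition. By~(ii) these variables are distinct, and by~(iii) they are not free in $M$ or $N$. So we may substitute for them in the equation $Mz_1\cdots z_n=Nz_1\cdots z_n$ of $\T$, and obtain $Mp_1\cdots p_n=Np_1\cdots p_n$ for all $p_1,\dots,p_n\in A$.

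Hence $ax_1\cdots x_n$ and $bx_1\cdots x_n$ agree on $J$. Finitely many such intervals cover all but finitely many points of $[0,1)$.
\end{proof}

\section{Stages and supports}\label{sec:stages}

We now build the analogue of Scott's tower, indexed by sets of points of the plane.

\begin{definition}[Stage, $W_S$]
For $S\subseteq P$, the \emph{stage} $W_S$ is the least subset of $U$ that contains $B\cup\gamma(S)$ and is closed under application. We write $W$ for $W_P$.
\end{definition}

The stage $W_S$ is the directed union of the $W_F$ for finite $F\subseteq S$, and it is countable if $S$ is.

\begin{definition}[Presentation]
A \emph{presentation} of $c\in W$ consists of a list $t_1,\dots,t_n$ of distinct points of $P$, possibly empty, and a step term $b$ with $c=b\,\gamma(t_1)\cdots\gamma(t_n)$.
\end{definition}

\begin{lemma}\label{presentations}
If $t_1,\dots,t_n$ are distinct, then every element of $W_{\{t_1,\dots,t_n\}}$ has a presentation with this list.
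\end{lemma}
\begin{proof}
Write $\vec z$ for $z_1\dots z_n$. A step term $b$ is presented by $(\lambda u\vec z.u)b$, and $\gamma(t_i)$ is presented by $\lambda\vec z.z_i$. If $b$ and $b'$ present $c$ and $c'$, then $(\lambda uu'\vec z.u\vec z(u'\vec z))bb'$ presents $cc'$.
\end{proof}

\begin{lemma}\label{successor}
Let $S\subseteq P$ and $t\in P\setminus S$.
\begin{enumerate}[(i)]
\item Every element of $W_{S\cup\{t\}}$ equals $a\gamma(t)$ for some $a\in W_S$.
\item If $a,a'\in W_S$ and $a\gamma(t)=a'\gamma(t)$, then $ax=a'x$ for all $x\in U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply Lemma~\ref{presentations} to a list of points of $S$ followed by $t$. For (ii), present $a$ and $a'$ with a common list $t_1,\dots,t_n$ of points of $S$. Then apply Proposition~\ref{independence} to $t_1,\dots,t_n,t$, with the arguments $\gamma(t_1),\dots,\gamma(t_n),x$.
\end{proof}

\begin{remark}
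By Lemma~\ref{successor} and Proposition~\ref{test}, sending $a\gamma(t)$ to $x\mapsto ax$ identifies $W_{S\cup\{t\}}$ with the set of representable self-maps of $W_S$. This corresponds to the step from $D_n$ to $D_n^{D_n}$ in~\cite{Sco72,dJ24}. Since $c=\mathbf Kc\,\gamma(t)$, the inclusion of $W_S$ sends each element to a constant map, as Scott's first embedding does.
\end{remark}

Scott's first projection evaluates a function at a fixed argument. Ours will evaluate all unwanted indeterminates at $\mathbf I$. This requires a choice of presentation, and, as with the maps $\kappa$ in~\cite[Section~7]{dJ24}, directedness shows that the choice does not matter.

\begin{definition}[$\kappa_S^c$]
Let $S\subseteq P$ and $c\in W$. The function $\kappa_S^c$ sends a presentation $(t_1,\dots,t_n;b)$ of $c$ to $bx_1\cdots x_n\in W_S$, where $x_i=\gamma(t_i)$ if $t_i\in S$ and $x_i=\mathbf I$ otherwise.
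\end{definition}

\begin{lemma}\label{kappa}
The function $\kappa_S^c$ is constant.
\end{lemma}
\begin{proof}
Let $(t_1,\dots,t_n;b)$ be a presentation of $c$, and let $s_1,\dots,s_m$ be distinct points with $t_i=s_{\sigma(i)}$ for all $i$. Put
\[
  b^*=(\lambda uz_1\dots z_m.uz_{\sigma(1)}\cdots z_{\sigma(n)})\,b.
\]
Then $(s_1,\dots,s_m;b^*)$ is a presentation of $c$ at which $\kappa_S^c$ has the same value. Any two lists are contained in a common one, so it suffices to compare presentations with the same list. For these the claim is Proposition~\ref{independence}.
\end{proof}

\begin{definition}[$\pi_S$]
The \emph{projection} $\pi_S:W\to W_S$ sends $c$ to the value of $\kappa_S^c$.
\end{definition}

\begin{proposition}[Support]\label{support}
Every $c\in W$ has a finite \emph{support} $\supp(c)\subseteq P$ such that, for all $S\subseteq P$, we have $c\in W_S$ if and only if $\supp(c)\subseteq S$.
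\end{proposition}
\begin{proof}
Let $F$ be a finite set of least size with $c\in W_F$, and suppose that $c\in W_S$. Computing $\pi_S(c)$ from a presentation with points in $S$ gives $\pi_S(c)=c$. Computing it from a presentation with points in $F$ gives $\pi_S(c)\in W_{F\cap S}$. By minimality $F\subseteq S$. The converse is clear, so we can take $\supp(c)=F$.
\end{proof}

To apply Suslin's theorem we need supports to be Borel. Let $\widehat U$ be the completion of the metric space $(U,d_0)$. It is Polish by Lemma~\ref{steps}, and the inclusion $U\to\widehat U$ is continuous.

\begin{lemma}\label{borel}
The set $W$ is Borel in $\widehat U$, and the set $\{(c,s)\in W\times P\mid s\in\supp(c)\}$ is Borel in $\widehat U\times P$.
\end{lemma}
\begin{proof}
If $S\subseteq P$ is closed, then $B\cup\gamma(S)$ is $\sigma$-compact in $U$ by Lemma~\ref{gamma}. If $Y\subseteq U$ is $\sigma$-compact, then so is $Y\cup\{ab\mid a,b\in Y\}$ by Proposition~\ref{application}. Iterating this, we see that $W_S$ is $\sigma$-compact in $U$, and hence in $\widehat U$. In particular, $W$ is Borel.

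Let $\mathcal O$ be a countable base of $P$. As supports are finite, $s\notin\supp(c)$ holds exactly when some $O\in\mathcal O$ contains $s$ and misses $\supp(c)$. By Proposition~\ref{support}, the complement in $W\times P$ of the second set is therefore the Borel set $\bigcup_{O\in\mathcal O}W_{P\setminus O}\times O$.
\end{proof}

\section{Continuous maps}\label{sec:maps}

Our model will be a stage $W_R$. A representable map $f$ on it has a simple feature: apart from $t$ itself, the support of $f(\gamma(t))$ stays inside one finite set as $t$ varies. We choose $R$ so that every continuous map comes close to having this feature, with a countable set in place of a finite one. The connectedness of the plane will do the rest.

\begin{definition}[Thin relation]
A set $Q\subseteq P\times P$ is \emph{thin} if there is a set $Z\subseteq P$ of cardinality less than $\cont$ such that every $(t,s)\in Q$ satisfies $t=s$, $t\in Z$ or $s\in Z$.
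\end{definition}

\begin{lemma}\label{index-set}
There is a set $R\subseteq P$ such that
\begin{enumerate}[(i)]
\item every Borel subset of $P\times P$ disjoint from $R\times(P\setminus R)$ is thin, and
\item both $R$ and $P\setminus R$ meet every uncountable Borel subset of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
List the Borel subsets of $P\times P$ that are not thin as $(Q_\alpha)_{\alpha<\cont}$. By recursion, choose $(t_\alpha,s_\alpha)\in Q_\alpha$ with $t_\alpha\ne s_\alpha$ and with both points outside $\{t_\beta,s_\beta\mid\beta<\alpha\}$. This is possible because the latter set has cardinality less than $\cont$. Put $R=\{t_\alpha\mid\alpha<\cont\}$. No $s_\alpha$ lies in $R$, so each $Q_\alpha$ meets $R\times(P\setminus R)$. This proves~(i).

An uncountable Borel set $Y\subseteq P$ has cardinality $\cont$ by Theorem~\ref{suslin}. So neither $Y\times P$ nor $P\times Y$ is thin, and (ii) follows from~(i).
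\end{proof}

\begin{definition}[$X$, $X_0$]
Fix $R$ as in Lemma~\ref{index-set}. We write $X$ for the stage $W_R$ as a subspace of $U$, and $X_0$ for the same set with the metric $d_0$.
\end{definition}

The identity $X\to X_0$ is continuous. The next theorem therefore applies both to continuous self-maps of $X$ and to continuous self-maps of $X_0$.

\begin{theorem}\label{representable}
For every continuous $f:X\to X_0$ there is $a\in X$ such that $f(x)=ax$ for all $x\in X$.
\end{theorem}
\begin{proof}
We first extend $f\circ\gamma$ to almost all of the plane. By Theorem~\ref{kuratowski}, the continuous map $t\mapsto f(\gamma(t))$ from $R$ to $\widehat U$ extends continuously to a $G_\delta$ set. Restricting this extension to the preimage of $W$, which is Borel by Lemma~\ref{borel}, we obtain a Borel set $H$ with $R\subseteq H\subseteq P$ and a continuous map $h:H\to\widehat U$ such that
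\[
  h(H)\subseteq W\qquad\text{and}\qquad h(t)=f(\gamma(t))\quad\text{for }t\in R.
\]
The Borel set $P\setminus H$ misses $R$, so it is countable by Lemma~\ref{index-set}(ii).

Next we show that $h$ uses only countably many parameters. The set
\[
  Q=\{(t,s)\in H\times P\mid s\in\supp(h(t)),\ s\ne t\}
\]
is Borel by Lemma~\ref{borel}. If $t\in R$, then $h(t)\in W_R$ and so $\supp(h(t))\subseteq R$. Thus $Q$ is disjoint from $R\times(P\setminus R)$, and it is thin by Lemma~\ref{index-set}(i). Let $Z$ witness this, and let $D$ be the projection of $Q$ to the second coordinate. Then
\[
  D\subseteq Z\cup\bigcup_{t\in Z\cap H}\supp(h(t)).
\]
Supports are finite, so $D$ has cardinality less than $\cont$. By Theorem~\ref{suslin}, it is countable.

Now put $H'=H\setminus D$, a subset of the plane with countable complement. For $c$ in the countable set $W_D$, let
\[
  H_c=\{t\in H'\mid h(t)=c\gamma(t)\}.
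\]
Each $H_c$ is closed in $H'$, since both sides of the equation are continuous maps into $\widehat U$. If $t\in H'$, then $t\notin D$ and $\supp(h(t))\subseteq D\cup\{t\}$. So the sets $H_c$ cover $H'$ by Proposition~\ref{support} and Lemma~\ref{successor}(i). If $t\in H_c\cap H_{c'}$, then $c\gamma(t)=c'\gamma(t)$ with $t\notin D$, and Lemma~\ref{successor}(ii) gives $H_c=H_{c'}$. Any two of these sets are therefore equal or disjoint. By Corollary~\ref{plane}, there is a single $c\in W_D$ with
\begin{equation}\label{one-term}
  h(t)=c\gamma(t)\qquad\text{for all }t\in H'.
\end{equation}

It remains to replace $c$ by an element of $X$. If $O\subseteq P$ is open and non-empty, then $O\cap H'$ is an uncountable Borel set and meets $R$. So $R\cap H'$ is dense in $P$. Pick $t_0\in R\cap H'$. Since $h(t_0)\in W_R$, Lemma~\ref{successor}(i) gives $a\in W_{R\setminus\{t_0\}}\subseteq X$ with
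\[
  a\gamma(t_0)=h(t_0)=c\gamma(t_0).
\]
Both $a$ and $c$ lie in $W_{P\setminus\{t_0\}}$, so $ax=cx$ for all $x\in U$ by Lemma~\ref{successor}(ii). By~\eqref{one-term}, the continuous maps $f$ and $x\mapsto ax$ from $X$ to $X_0$ agree on $\gamma(R\cap H')$. This subset of $X$ is dense in $U$ by Lemma~\ref{gamma}, so the two maps are equal.
\end{proof}

\begin{remark}\label{not-complete}
Every compact set $Y\subseteq X$ is countable. Indeed, the union $S$ of the supports of its elements is the projection of a Borel set by Lemma~\ref{borel}. It lies in $R$, which contains no Cantor set by Lemma~\ref{index-set}(ii). So $S$ is countable, and so is $Y\subseteq W_S$. In particular, $X$ contains no arc, as Proposition~\ref{no-arcs} requires.
\end{remark}

\section{Metrisable models of the untyped \texorpdfstring{$\lambda$}{lambda}-calculus}\label{sec:models}

We can now equip $X$ with an abstraction map and compute its theory. Application on $X$ is inherited from $U$.

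\begin{definition}[$\Psi$]
For $f\in C(X,X)$ we put $\Psi(f)=\one a$, where $a\in X$ is any element with $f(x)=ax$ for all $x\in X$.
\end{definition}

Such an $a$ exists by Theorem~\ref{representable}. Since $L\subseteq B\subseteq X$, Proposition~\ref{test} shows that $\one a$ does not depend on the choice.

\begin{lemma}\label{is-reflexive}
The map $\Psi$ makes $X$ a reflexive space, and $\Psi(\Phi(a))=\one a$ for all $a\in X$.
\end{lemma}
\begin{proof}
Application is continuous by Proposition~\ref{application}. If $a$ represents $f$, then $\Psi(f)x=\one ax=ax=f(x)$. For $f,g\in C(X,X)$ and every $k$, Proposition~\ref{test} gives
\[
  d_k(\Psi(f),\Psi(g))\le16\,\sup_{x\in L}d_{k+4}(f(x),g(x)).
\]
As $L$ is a compact subset of $X$, the map $\Psi$ is continuous for uniform convergence on compact sets, that is, for the compact-open topology. The last claim holds by definition.
\end{proof}

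\begin{definition}[$M^\rho$]
For a term $M$ with free variables $z_1,\dots,z_n$ and an environment $\rho$ in $X$, we put
\[
  M^\rho=(\lambda z_1\dots z_n.M)\,\rho(z_1)\cdots\rho(z_n)\in X.
\]
\end{definition}

By $\beta$-conversion, $M^\rho(\omega)$ is the result of simultaneously substituting $\rho(z_i)(\omega)$ for $z_i$ in $M$.

\begin{lemma}\label{interpretation}
We have $\sem M_\rho=M^\rho$ for all $M$ and $\rho$.
\end{lemma}
\begin{proof}
We use induction on $M$. Variables and applications are immediate. Let $M$ be $\lambda y.N$. By pointwise $\beta$-conversion and the induction hypothesis,
\[
  M^\rho x=N^{\rho[y:=x]}=\sem N_{\rho[y:=x]}\qquad\text{for all }x\in X.
\]
Hence $\sem M_\rho=\one M^\rho$. Every value of $M^\rho$ is represented by an abstraction, so $\one M^\rho=M^\rho$.
\end{proof}

\begin{theorem}\label{main}
Every consistent $\lambda$-theory $\T$ is the theory of a separable metrisable reflexive space $X$ with more than one point. If $\T$ is extensional, then $\Phi$ and $\Psi$ are mutually inverse, so that $X$ is homeomorphic to $C(X,X)$.
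\end{theorem}
\begin{proof}
The space $X$ is separable and metrisable because $U$ is, and it is reflexive by Lemma~\ref{is-reflexive}. It contains $A$, which has more than one element because $\T$ is consistent.

If $M=N$ holds in $\T$, then $M^\rho=N^\rho$ for all $\rho$, as $\T$ is closed under substitution. Conversely, let $\rho$ send each variable to itself, viewed as a constant random term. Then $M^\rho$ and $N^\rho$ are the constant maps with values $M$ and $N$, so they are equal only if $M=N$ holds in $\T$. By Lemma~\ref{interpretation}, the theory of $X$ is $\T$.

If $\T$ is extensional, then $\Psi(\Phi(a))=\one a=a$ for all $a\in X$.
\end{proof}

\begin{corollary}
In the category of Hausdorff $k$-spaces there is an object $X$ with more than one point such that $X\cong X^X$. Moreover, every consistent $\lambda$-theory is the theory of a reflexive object of this category.
\end{corollary}
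\begin{proof}
Combine Theorem~\ref{main} with Lemma~\ref{exponential}, taking $\T=\lambda\beta\eta$ for the first claim.
\end{proof}

The metric space $X_0$ has diameter $1$, and it solves the same equation up to isometry.

\begin{proposition}\label{isometry}
If $\T$ is extensional, then $a\mapsto(x\mapsto ax)$ is an isometry from $X_0$ onto $C(X_0,X_0)$ with the supremum metric.
\end{proposition}
\begin{proof}
The map is well defined by~\eqref{lipschitz} and surjective by Theorem~\ref{representable}. By~\eqref{lipschitz} again, $d_0(ax,bx)\le d_0(a,b)$ for all $x$. If $a(\omega)\ne b(\omega)$, then extensionality gives $a(\omega)v_j\ne b(\omega)v_j$ for all large $j$. So $d_0(av_j,bv_j)\to d_0(a,b)$ by dominated convergence, and $\sup_xd_0(ax,bx)=d_0(a,b)$.
\end{proof}

For the theory of Scott's $D_\infty$, the choice of topology on this function space turns out not to matter. We recall the description of that theory by \emph{Nakajima trees}. The tree of $M$ is a single node labelled $\bot$ if the head reduction of $M$ diverges. If it ends in $\lambda x_1\dots x_n.yM_1\cdots M_m$, then the root is $\lambda x_1\dots x_nz_1z_2\dots.y$, with fresh variables $z_i$, and the subtrees are those of $M_1,\dots,M_m,z_1,z_2,\dots$. Trees are taken up to renaming of bound variables. Two terms are equal in $D_\infty$ if and only if their trees are equal, and the resulting theory $\Hs$ is consistent and extensional~\cite{Hyl76,Wad76,Nak75}; see also~\cite[Chapter~19]{Bar84}.

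\begin{lemma}\label{two-points}
Let $\T=\Hs$ and $p,q\in A$. If $pv_0=qv_0$ and $pv_1=qv_1$, then $p=q$.
\end{lemma}
\begin{proof}
Let $M$ and $N$ represent $p$ and $q$, and let $z\notin\{v_0,v_1\}$ be a variable that is free in neither. A tree is determined by its set of nodes and a label at each node, the label being $\bot$, a free head variable, or the position of the binder of a bound head variable.

Substituting a variable for $z$ commutes with head reduction and preserves head normal forms. So the tree of $Mv_i$ is obtained from that of $Mz$ by changing each label $z$ to $v_i$, and likewise for $N$. In particular, the trees of $Mz$ and $Nz$ have the same nodes. The two relabellings together send $z$ to $(v_0,v_1)$ and any other label $\ell$ to $(\ell,\ell)$. This assignment is injective, so the trees of $Mz$ and $Nz$ also have the same labels. Hence $Mz=Nz$ in $\Hs$, and $M=N$ by extensionality.
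\end{proof}

\begin{theorem}\label{metric-D-infinity}
For $\T=\Hs$, the topologies of pointwise, compact and uniform convergence on $C(X_0,X_0)$ coincide. Thus $X_0$ is a separable metric space that is isometric to its space of continuous self-maps, and it is a reflexive space with the same theory as $D_\infty$.
\end{theorem}
\begin{proof}
By Proposition~\ref{isometry} and Lemma~\ref{two-points}, all $a,b\in X_0$ satisfy
\[
  \sup_xd_0(ax,bx)=d_0(a,b)\le d_0(av_0,bv_0)+d_0(av_1,bv_1).
\]
Every continuous self-map is representable, so the pointwise topology is at least as fine as the uniform one, and the three topologies agree. The inverse of the isometry is therefore continuous for the compact-open topology, and application is continuous by~\eqref{lipschitz}. These operations are the same functions as those of $X$, so the theory is $\Hs$ by Theorem~\ref{main}.
\end{proof}

\section{Concluding remarks}

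We have solved $X\cong C(X,X)$ in separable metrisable spaces and shown that reflexive spaces of this kind realise all consistent $\lambda$-theories. The degeneracy found by Hofmann and Mislove is thus a consequence of compactness, and it does not extend to Hausdorff spaces, or even to metric spaces.

Like the construction of $D_\infty$, ours has a directed system of function spaces, with embeddings and projections, inside one universe. The order is replaced by two devices. The weights on random terms make abstraction continuous, and the plane of indeterminates, together with the index set $R$, makes every continuous map representable.

The set $R$ comes from a well-ordering of the continuum. The resulting space $X$ is uncountable, being connected, but its compact subsets are countable (Remark~\ref{not-complete}). It is therefore neither $\sigma$-compact nor completely metrisable. We do not know whether a metrisable reflexive space with more than one point can have either property.

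\begin{thebibliography}{HaM58}

\bibitem[AR89]{AR89} P.~America and J.~Rutten. Solving reflexive domain equations in a category of complete metric spaces. \emph{J. Comput. System Sci.} 39 (1989), 343--375.

\bibitem[Bar84]{Bar84} H.~P.~Barendregt. \emph{The Lambda Calculus: Its Syntax and Semantics}. Revised edition, North-Holland, 1984.

\bibitem[BvM86]{BvM86} H.~Barendregt and J.~van Mill. Are there countable topological combinatory algebras? \emph{Indag. Math. (Proceedings)} 89(3) (1986).

\bibitem[CS13]{CS13} A.~Carraro and A.~Salibra. Ordered models of the lambda calculus. \emph{Log. Methods Comput. Sci.} 9(4:21) (2013), 1--29.

\bibitem[DHP95]{DHP95} P.~Di Gianantonio, F.~Honsell and G.~Plotkin. Uncountable limits and the lambda calculus. \emph{Nordic J. Comput.} 2 (1995), 126--145.

\bibitem[dJ24]{dJ24} T.~de Jong. Domain theory in univalent foundations I: Directed complete posets and Scott's $D_\infty$. arXiv preprint, July 2024.

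\bibitem[Eng89]{Eng89} R.~Engelking. \emph{General Topology}. Revised edition, Heldermann, 1989.

\bibitem[HaM58]{HaM58} S.~Hartman and J.~Mycielski. On the imbedding of topological groups into connected topological groups. \emph{Colloq. Math.} 5 (1958), 167--169.

\bibitem[HM95]{HM95} K.~H.~Hofmann and M.~W.~Mislove. All compact Hausdorff lambda models are degenerate. \emph{Fund. Inform.} 22 (1995), 23--52.

\bibitem[HR92]{HR92} F.~Honsell and S.~Ronchi Della Rocca. An approximation theorem for topological lambda models and the topological incompleteness of lambda calculus. \emph{J. Comput. System Sci.} 45 (1992), 49--75.

\bibitem[Hyl76]{Hyl76} M.~Hyland. A syntactic characterization of the equality in some models for the lambda calculus. \emph{J. London Math. Soc.} (2) 12 (1976), 361--370.

\bibitem[Kec95]{Kec95} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

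\bibitem[Kel55]{Kel55} J.~L.~Kelley. \emph{General Topology}. Van Nostrand, 1955.

\bibitem[Law69]{Law69} F.~W.~Lawvere. Diagonal arguments and cartesian closed categories. In Lecture Notes in Mathematics 92, Springer, 1969, 134--145.

\bibitem[Mis98]{Mis98} M.~W.~Mislove. Topology, domain theory and theoretical computer science. \emph{Topology Appl.} 89 (1998), 3--59.

\bibitem[Myc64]{Myc64} J.~Mycielski. Independent sets in topological algebras. \emph{Fund. Math.} 55 (1964), 139--147.

\bibitem[Nak75]{Nak75} R.~Nakajima. Infinite normal forms for the $\lambda$-calculus. In Lecture Notes in Computer Science 37, Springer, 1975, 62--82.

\bibitem[Plo74]{Plo74} G.~D.~Plotkin. The $\lambda$-calculus is $\omega$-incomplete. \emph{J. Symbolic Logic} 39 (1974), 313--317.

\bibitem[Sal03]{Sal03} A.~Salibra. Topological incompleteness and order incompleteness of the lambda calculus. \emph{ACM Trans. Comput. Log.} 4 (2003), 379--401.

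\bibitem[Sco72]{Sco72} D.~S.~Scott. Continuous lattices. In Lecture Notes in Mathematics 274, Springer, 1972, 97--136.

\bibitem[Sco80]{Sco80} D.~S.~Scott. Relating theories of the $\lambda$-calculus. In \emph{To H.~B.~Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism}, Academic Press, 1980, 403--450.

\bibitem[Sco14]{Sco14} D.~S.~Scott. Stochastic $\lambda$-calculi: An extended abstract. \emph{J. Appl. Log.} 12 (2014), 369--376.

\bibitem[Sie32]{Sie32} W.~Sierpi\'nski. Sur un probl\`eme concernant les types de dimensions. \emph{Fund. Math.} 19 (1932), 65--71.

\bibitem[vM83]{vM83} J.~van Mill. A topological group having no homeomorphisms other than translations. \emph{Trans. Amer. Math. Soc.} 280 (1983), 491--498.

\end{thebibliography}

\end{document}
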